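\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain} \numberwithin{equation}{subsection}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\g}{\mathfrak g}
\newcommand{\nm}{\mathfrak n^-}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\Fa}{\mathcal F^a_\lambda}
\newcommand{\tR}{\widetilde R}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Degenerate flag varieties of exceptional type]{Degenerate flag varieties of exceptional type: normality and Frobenius splitting}
\author{Claude}
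\date{Autonomous unpublished manuscript}

\begin{abstract}
Feigin's degenerate flag varieties are normal and Frobenius split in types $A_n$ and $C_n$, and Hague's degenerate coordinate rings are Frobenius split in the classical types and in type $G_2$. We show that these results do not extend to all types. For every regular dominant weight, neither the variety nor the ring is normal in types $F_4$, $E_6$, $E_7$, $E_8$, in any characteristic. In types $E_6$, $E_7$, $E_8$ neither is Frobenius split, in any positive characteristic. It follows that a simply laced flag variety $G/B$ has a splitting maximally compatible with a point exactly when $G$ has no factor of type $E$. It also follows that the presentation of PBW-graded modules known in types $A_n$ and $C_n$ fails in types $F_4$ and $E$.
\end{abstract}
\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Let $G$ be a simply connected semisimple group over an algebraically closed field $k$. The PBW filtration turns a Weyl module $V(\lambda)$ into a cyclic module $V^a(\lambda)$ for a vector group. Feigin \cite{Fe} defined the degenerate flag variety $\Fa$ as the closure of the highest weight orbit in $\PP(V^a(\lambda))$. In types $A_n$ and $C_n$ these varieties are normal and Frobenius split (\cite{FF}, \cite{FFiL}), and in fact they are Schubert varieties \cite{CLL}. A basic problem is to decide how much of this survives in other types.

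Hague \cite{H1} approached the problem through the ring $R^a_{\lambda^*}=\bigoplus_n V^a(n\lambda)^*$, where $\lambda^*=-w_0\lambda$. He proved that this ring is Frobenius split whenever $G/B$ has a splitting maximally compatible with the identity. Such splittings were constructed in the classical types and in type $G_2$ by Lakshmibai, Mehta and Parameswaran \cite{LMP}. This left the types $F_4$, $E_6$, $E_7$ and $E_8$. In the negative direction, Makhlin \cite{Ma} found counterexamples concerning PBW degenerations of Schubert varieties in type $A_n$.

We prove the following for every regular dominant weight $\lambda$.
\begin{itemize}
\item If $G$ has a factor of type $F_4$, $E_6$, $E_7$ or $E_8$, then \emph{neither $\Fa$ nor $R^a_\lambda$ is normal} (Theorem \ref{th:normal}).
\item If $G$ has a factor of type $E_6$, $E_7$ or $E_8$ and $\operatorname{char}k>0$, then \emph{neither $\Fa$ nor $R^a_\lambda$ is Frobenius split} (Theorem \ref{th:split}).
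\end{itemize}
We do not need to know whether $R^a_\lambda$ is Noetherian or generated in degree one. In \S\ref{sub:conseq} we deduce that Hague's hypothesis, and hence the conjecture of \cite{LMP} on the diagonal, fails in type $E$. We also deduce that the presentation of $V^a(\lambda)$ from \cite{FFLA}, \cite{FFLC} fails in types $F_4$ and $E$. We do not decide Frobenius splitting in type $F_4$.

The elements of $V^a(\lambda)^*$ are the leading forms at the identity of sections of a line bundle on $G/B$. In \S\ref{sec:curves} we construct rational curves, twisted by a cocharacter, that pass through the identity twice. If the degree of such a curve is small, it forces a relation between the values of a leading form on its two tangent vectors. In \S\ref{sec:two} we find two families of these curves, one in types $F_4$ and $E_6$ and another in type $E_6$. Each family glues a divisor at infinity to itself, which destroys normality. A splitting must be compatible with both gluings, and in \S\ref{sec:geom} we show that the two conditions contradict each other.

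\section{Background}

\subsection{$G$ and the PBW filtration}

Fix $T\subseteq B\subseteq G$, and let $U^-$ be the unipotent radical of the opposite Borel subgroup. Write $\alpha_i$ for the simple roots, $\omega_i$ for the fundamental weights and $E_\beta,F_\beta$ for the Chevalley root vectors. Let $\hgt_i\beta$ be the coefficient of $\alpha_i$ in $\beta$, and let $\theta$ be the highest root when $G$ is simple. A dominant weight $\lambda=\sum\lambda_i\omega_i$ is \textbf{regular} if all $\lambda_i>0$.

We number $E_6$ as in Bourbaki, so that $1,3,4,5,6$ is a chain and $2$ is joined to $4$. We regard $F_4$ as the fixed group of the diagram automorphism of $E_6$ and keep these labels. Thus its nodes are $2,4,3,1$, in this order, and $\alpha_2,\alpha_4$ are long. In both types $\theta=\omega_2$ and $\theta-\alpha_2=\omega_4-\omega_2$.

The degree filtration of the hyperalgebra of $U^-$, applied to a highest weight vector $v_\lambda$, gives the PBW filtration of $V(\lambda)$. The associated graded space $V^a(\lambda)$ is a module for the vector group $\nm=\g/\mathfrak b$, and $\Fa$ is the closure of the orbit of $[v_\lambda]$.

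\subsection{Leading forms}\label{sub:forms}

Let $S=k[\nm]$, with coordinates $x_\beta$ indexed by the positive roots. For a set $I$ of nodes, let $S_I\subseteq S$ be generated by the $x_\beta$ with $\hgt_i\beta>0$ for some $i\in I$.

The space $H_\lambda=V(\lambda)^*$ consists of the sections of a line bundle on $G/B$. We view them as functions $u\mapsto\langle s,uv_\lambda\rangle$ on $U^-$. Let $A_\lambda\subseteq S$ be the span of their leading (lowest degree) forms at the identity. By \cite[Lemma 3.1 and Proposition 5.3]{H1}, $A_\lambda$ is the space of matrix coefficients of $v_\lambda\in V^a(\lambda)$, so $A_\lambda\cong V^a(\lambda)^*$. That argument is independent of the characteristic. We will use the following consequences.
\begin{itemize}
\item $A_\lambda A_\mu\subseteq A_{\lambda+\mu}$, and $A_\lambda$ is stable under $T$, dilations and translations.
\item Elements of $A_\lambda$ have degree at most $\langle\lambda,\beta^\vee\rangle$ in $x_\beta$.
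\item $A_{\omega_i}$ contains $1$ and every $x_\beta$ with $\hgt_i\beta>0$. (The highest weight orbit map is an embedding.)
\end{itemize}

For regular $\lambda$ we let $R=\bigoplus R_n$ denote either of the two rings given by
\begin{equation}\label{eq:R}
R_n=(A_\lambda)^n\qquad\text{or}\qquad R_n=A_{n\lambda},
\end{equation}
and we set $Y=\Proj R$. In the first case $Y=\Fa$, and in the second $R=R^a_{\lambda^*}$. The affine charts of $Y$ have coordinate rings $R_{(g)}$, and the chart given by $1\in R_1$ has coordinate ring $S$. If $R$ is normal or Frobenius split, then so is $Y$.

\subsection{Frobenius splitting}

Our reference is \cite{BK}. A splitting of a ring of characteristic $p$ is an additive map $\phi$ with $\phi(f^pg)=f\phi(g)$ and $\phi(1)=1$. A splitting of $Y$ is a splitting of its function field that preserves every $R_{(g)}$.

Every splitting of a polynomial ring has the form $f\mapsto\Tr(Pf)$ for a polynomial $P$ containing the monomial $\prod x_j^{p-1}$. Here $\Tr(x^a)=x^{(a+\mathbf 1)/p-\mathbf 1}$, read as $0$ if the exponent is not integral. The splitting preserves a principal ideal $(\Delta)$ if and only if $\Delta^{p-1}$ divides $P$ \cite[Lemma 1.6]{Fed}.

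\begin{lemma}\label{lem:levi}
Let $Y^L$ be the scheme defined in the same way for the derived group of a standard Levi subgroup $L$. If $Y$ is normal or Frobenius split, then so is $Y^L$.
\end{lemma}

\begin{proof}
Let $S^L\subseteq S$ be generated by the $x_\beta$ with $\beta$ a root of $L$, and let $\pi:S\to S^L$ kill the other variables. The Weyl module for $L$ is the sum of the weight spaces of $V(\lambda)$ whose weights differ from $\lambda$ by sums of roots of $L$ \cite[II.5.21]{Ja}. Hence $R^L_n=R_n\cap S^L=\pi(R_n)$. For homogeneous $g\in R^L$ we get
$$R^L_{(g)}=R_{(g)}\cap S^L[g^{-1}]=\pi(R_{(g)}).$$
The first description transfers normality. By the second, a splitting $\phi$ of $Y$ gives the splitting $\pi\circ\phi$ of $Y^L$.
\end{proof}

\section{Curves through the identity}\label{sec:curves}

\subsection{Sections on a parabolic chart}

Fix a node $i$. Let $L$ be the derived group of the Levi subgroup obtained by deleting $i$, and let $\mathcal B$ be its flag variety, with base point $\ell^0$. A flag $\ell$ has Pl\"ucker vectors $\ell_j$ for $j\ne i$. Let $N^j\subseteq U^-$ be the product of the root subgroups $U_{-\beta}$ with $\hgt_i\beta\geq j$. Set $N=N^1$ and $\g_{-j}=N^j/N^{j+1}$. For $\ell=l\ell^0$ with $l\in L$, let $X_\ell\in\g_{-1}$ span the image of $lU_{-\alpha_i}l^{-1}$.

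The product $N\times\mathcal B$ is open in $G/B$. On it a section $s\in H_\lambda$ is a function $s(n,\ell)$ that is homogeneous of degree $\lambda_j$ in $\ell_j$.

\begin{lemma}\label{lem:sections}
Let $s(X,\ell)$ be polynomial in $X\in\g_{-1}$ and homogeneous of degree $\lambda_j$ in each $\ell_j$. If $s(X+tX_\ell,\ell)$ has degree at most $\lambda_i$ in $t$ for general $(X,\ell)$, then $s\in H_\lambda$.
\end{lemma}

\begin{proof}
The complement of $N\times\mathcal B$ is an irreducible divisor. It meets the general fiber $t\mapsto nl\,u_{-\alpha_i}(t)B$ of the $\PP^1$-fibration attached to $\alpha_i$ at $t=\infty$. The line bundle has degree $\lambda_i$ on this fiber, so $s$ has no pole along the divisor.
\end{proof}

\subsection{Curves passing twice through the identity}

Let $t\in k^\times$ act on $N$ by scaling $U_{-\beta}$ by $t^{\hgt_i\beta}$. Give $x_\beta$ the height $\hgt_i\beta$, and say that $f\in S$ has \textbf{type} $(m,h)$ if it is homogeneous of degree $m$ and of height $h$. Decompose $v\in\nm$ by height as $v_0+v_1+\cdots$. Thus $v_0$ is tangent to $\mathcal B$ and $v_1\in\g_{-1}$.

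\begin{lemma}\label{lem:curve}
Let $\ell:\PP^1\to\mathcal B$ be given by polynomial Pl\"ucker vectors $\ell_j(t)$ of degrees $\delta_j$, nonzero at $t=0$. Assume $\ell(0)=\ell(\infty)=\ell^0$. Let $t_1,\dots,t_{\delta_i}\in k^\times$ be distinct, let $X_r\in kX_{\ell(t_r)}$, and set $\delta(\lambda)=\sum_j\delta_j\lambda_j$, summed over all nodes.

Let $v\in\nm$ be any vector with $v_0=\dot\ell(0)$ and $v_1=\sum X_r$. Then there is $v'\in\nm$, with $v'_0=\dot\ell(\infty)$ and $v_1'=-\sum t_rX_r$, such that every $f\in A_\lambda$ of type $(m,h)$ satisfies
\begin{align*}
f(v)&=f(v')=0&&\text{if }2m-h>\delta(\lambda),\\
f(v)&=c_\lambda f(v')&&\text{if }2m-h=\delta(\lambda).
\end{align*}
Here $c_\lambda\neq0$ does not depend on $f$, and velocities at $\infty$ are taken with respect to $t^{-1}$.
\end{lemma}

\begin{proof}
We first construct a rational map $n:\PP^1\dashrightarrow N$, regular away from $\infty$ and the $t_r$, with these properties:
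\begin{enumerate}
\item[(a)] $n(0)=1$ and $\dot n(0)=v-v_0$;
\item[(b)] $t^{-1}\cdot n(t)$ is regular at $\infty$, with value $1$;
\item[(c)] near $t_r$, the map $n$ is a regular map times $l(t)\,u_{-\alpha_i}\big(\frac{c_r}{t-t_r}\big)\,l(t)^{-1}$, where $l$ is a local lift of $\ell$ to $L$ and $c_r\in k$.
\end{enumerate}
Modulo $N^2$ we take $n(t)=\sum_r tX_r/(1-t/t_r)$, which determines the $c_r$. A solution modulo $N^j$ lifts locally to a solution modulo $N^{j+1}$. Since $\g_{-j}$ is central in $N/N^{j+1}$, two lifts differ by a $\g_{-j}$-valued function that vanishes twice at $0$, is regular at the $t_r$, and is $O(t^{j-1})$ at $\infty$. The obstruction to a global lift therefore lies in $\g_{-j}\otimes H^1(\PP^1,\OO(j-3))$, which is zero for $j\geq2$.

Let $v'$ be the velocity of $(t^{-1}\cdot n(t),\ell(t))$ at $\infty$. Lift $f$ to a section $s$ of height $h$ and set
\begin{equation}\label{eq:Phi}
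\Phi(t)=s\big(n(t),\ell(t)\big)\prod_r(1-t/t_r)^{\lambda_i}.
\end{equation}
By (c) this is a polynomial. By (a) it equals $c\,f(v)t^m$ plus higher terms. By (b) it equals $c'f(v')t^{\delta(\lambda)+h-m}$ plus lower terms. The constants $c,c'$ are nonzero and depend only on $\lambda$ and the curve. Both assertions follow.
\end{proof}

Define a grading $\deg_i$ of $S$ by giving $x_\beta$ the weight $2$, $1$ or $0$ according as $\hgt_i\beta$ is $0$, $1$ or at least $2$. For an arbitrary polynomial, $\deg_i$ means the largest weight of a monomial. If $\hgt_i\theta\le3$, a monomial of type $(m,h)$ has
\begin{equation}\label{eq:deg}
\deg_i=2m-h+(\text{its degree in the variables of height }3).
\end{equation}

\section{Two gluings at infinity}\label{sec:two}

\subsection{A criterion}

Fix a regular $\lambda$ and a ring $R$ as in (\ref{eq:R}). Let $I$ be a set of nodes, let $\mu=\sum_{i\in I}\lambda_i\omega_i$, and let $Q\in A_{\lambda-\mu}$ be a nonzero homogeneous weight vector. Set
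$$\tR_n=\{f\in S_I: fQ^n\in R_n\}.$$
These spaces form a graded ring. They are stable under $T$ and dilations, and $\tR_1\supseteq A_\mu$.

Let $K$ be the fraction field of $S_I$. Let $\nu:K^\times\twoheadrightarrow\mathbb Z$ be a degree function, that is, the negative of a discrete valuation trivial on $k$. Write $\OO_\nu$, $\mathfrak m_\nu$, $\kappa_\nu$ for its valuation ring, maximal ideal and residue field.

\begin{definition}
We call $(I,Q,\nu)$ a \textbf{gluing} if the following hold.
\begin{enumerate}
\item[(G1)] There is $d$ such that $\nu\le nd$ on $\tR_n$ for all $n$, and equality is attained on $\tR_1$.
\end{enumerate}
Call $g\in\tR_n$ \textbf{top} if $\nu(g)=nd$. Let $\OO\subseteq\OO_\nu$ be the local ring of fractions $f/g$ with $f,g\in\tR_n$ and $g$ top, and let $\kappa\subseteq\kappa_\nu$ be its residue field.
\begin{enumerate}
\item[(G2)] $\kappa$ has transcendence degree $\dim S_I-1$ over $k$.
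\item[(G3)] $\kappa\neq\kappa_\nu$.
\end{enumerate}
\end{definition}

The second part of the next lemma is a form of the standard fact that splittings preserve conductors (cf.\ \cite[\S1.2]{BK}).

\begin{lemma}\label{lem:glue}
If $(I,Q,\nu)$ is a gluing, then $Y$ is not normal. Moreover, any splitting $\phi$ of $Y$ that preserves $S_I$ satisfies $p\,\nu(\phi f)\le\nu(f)$ for all $f\in K$.
\end{lemma}

\begin{proof}
Since $\tR_1$ contains $1$ and the variables of $S_I$, the fraction field of $\OO$ is $K$. By (G2), $\OO$ contains a field $K_0$ over which $K$ is a function field in one variable. Choose a finitely generated $K_0$-subalgebra of $\OO$ with fraction field $K$, and let $D$ be its normalization. The ring $\bar\OO=D\OO$ is finite over $\OO$, and it is Dedekind because it is an overring of $D$. Hence $\bar\OO$ is the normalization of $\OO$, and $\OO_\nu$ is one of its localizations. If $\OO$ were normal it would equal $\OO_\nu$, contrary to (G3).

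On the other hand, $\OO$ is the directed union of the rings
$$S_I[g^{-1}]\cap R_{(gQ^n)},\qquad g\in\tR_n\text{ top}.$$
So $Y$ is not normal, and a splitting $\phi$ as in the statement preserves $\OO$.

The conductor $\mathfrak c$ of $\OO\subset\bar\OO$ is nonzero and is contained in $\mathfrak m_\nu$. It is preserved by $\phi$, since $\phi(\mathfrak c)\bar\OO=\phi(\mathfrak c\,\bar\OO^p)\subseteq\OO$. Localizing, we find that $\phi$ preserves $\mathfrak m_\nu^j$ for some $j\geq1$. For a uniformizer $\varpi$ we have $\phi(\varpi^{p(j-1)})=\varpi^{j-1}$, which forces $j=1$. If $\phi f\neq0$, then $\phi$ sends $f/(\phi f)^p$ to $1$. Hence $f/(\phi f)^p\notin\mathfrak m_\nu$, which is the stated inequality.
\end{proof}

\subsection{The node $4$}

\begin{proposition}\label{pr:first}
Let $G$ be of type $F_4$ or $E_6$ and let $J=\{1,2,3,4\}$. Then $(J,Q,\deg_4)$ is a gluing for a suitable $Q$.
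\end{proposition}

\begin{proof}
We apply \S\ref{sec:curves} with $i=4$ and
$$\delta(\lambda)=2\lambda_1+2\lambda_2+3\lambda_3+3\lambda_4+3\lambda_5+2\lambda_6,\qquad d=\delta(\mu).$$
In type $F_4$ the last two terms are omitted and $Q=1$.

\smallskip
(1) \textbf{Coordinates.} In type $E_6$ we have $\g_{-1}=k^2\otimes E\otimes E'$ with $\dim E=\dim E'=3$. A flag consists of a point $g\in\PP^1$ (node 2), a point and a line $e\in l\subset\PP(E)$ (nodes 3, 1), and a point and a line $e'\in l'\subset\PP(E')$ (nodes 5, 6). We have $X_\ell=g\otimes e\otimes e'$. In type $F_4$ we have $E'=E$, the tensors are symmetric, and $(e',l')=(e,l)$.

Near the base flag write
$$g=(w,1),\qquad l=(1,q_1,q_2)\in E^*,\qquad e=(q_1q_3-q_2,\,-q_3,\,1)\in E,$$
and use primed coordinates for $E'$. Define covectors $\hat q=(-q_3,q_2,0)$ and $\check q=(0,q_1,q_2)$. Write $X\in\g_{-1}$ as a pair $(x,u)$ of maps $E^*\to E'$, and set $x_1=xl^0$ and $u_1=ul^0$. The variables of height $3$ are $z=x_\theta$ and $z'=x_{\theta-\alpha_2}$.

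Diagonalizing $ux^{-1}$, we can write a general $X$ as
$$X=\sum_{r=1}^3X_r,\qquad X_r=\tau_r\,(1,\gamma_r)\otimes e_r\otimes e'_r.$$
In type $F_4$ we have $e'_r=e_r$.

\smallskip
(2) \textbf{Some leading forms.} Lemma \ref{lem:sections} gives the following sections. A vector stands for the list of its coordinates.
$$\begin{array}{c|c|c}
\text{weight}&\text{section}&\text{leading form}\\ \hline
\omega_1&l\times l^0&q_1,\ q_2\\
\omega_2&g\wedge g^0&w\\
\omega_3&x(e\times e^0)&x\hat q\\
\omega_4&3\times3\text{ minors of }\binom xu\text{ and }(x\ u)&\text{the same}\\
\omega_1+\omega_2&(x-wu)l^0\times xl&x_1\times(x\check q+wu_1)
\end{array}$$
Indeed, when $tX_\ell$ is added to $X$, the minors are linear in $t$ and the other sections do not change. In each row, $\deg_4$ of the form equals $\delta$ of the weight.

Next let $\hgt_4\beta\geq2$. Then $\beta$ pairs positively with the long root $\theta-\alpha_2$, so $[F_\beta,E_{\theta-\alpha_2}]$ is, up to sign, a Chevalley root vector or the coroot of $\theta-\alpha_2$. It does not lie in $kE_\theta+[\nm,E_\theta]$. Thus $F_\beta F_{\alpha_2}E_\theta$ has PBW degree $2$ in $V(\omega_2)=\g$, and $A_{\omega_2}$ contains a quadratic weight vector involving $wx_\beta$. It has $\deg_4=2$, and its part of weight $2$ is
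\begin{equation}\label{eq:wx}
wx_\beta+(\text{a quadratic form in }X).
\end{equation}

In type $E_6$ let $Q=(q_2')^{\lambda_6}Q_5^{\lambda_5}$, where $Q_5\in A_{\omega_5}$ is the first coordinate of $x^{T}\hat q'$.

\smallskip
(3) \textbf{The curves.} Fix a general point of $\Spec S_J$. On $\PP(E)\setminus l^0$ use the affine coordinates
$$\sigma=a_2/a_1,\qquad \eta=\check q(a)/(q_2a_1),\qquad a=(a_1,a_2,a_3)\in E.$$
Let $e_r$ have coordinates $(\sigma_r,\eta_r)$. Put $\sigma_0=q_3/q_2$, choose a parameter $\sigma_\infty$, and set $\sigma(t)=(\sigma_0+\sigma_\infty t)/(1+t)$. Define $t_r$ by $\sigma(t_r)=\sigma_r$. Let $\gamma(t),\eta(t)\in\langle t^{-1},1,t\rangle$ take the values $\gamma_r,\eta_r$ at $t_r$. Set
$$g(t)=(1:\gamma(t)),\qquad e(t)=(\sigma(t),\eta(t)),\qquad l(t)=\{\eta=\eta(t)\}.$$
For general $\sigma_\infty$ these curves have degrees $2,3,2$ and pass through the base flag at $0$ and at $\infty$.

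The velocity at $0$ has the prescribed ratios $q_1:q_2:q_3$. Its ratio $-q_2/w$ is the quotient of the residues of $\gamma$ and $\eta$ at $0$. As a function of $\sigma$, the product $(\sigma-\sigma_\infty)\gamma$ is linear apart from a simple pole at $\sigma_0$, and the same holds for $\eta$. Taking second divided differences at $\sigma_1,\sigma_2,\sigma_3$, we find that the quotient of residues is
$$\frac{\sum_r\gamma_r(\sigma_r-\sigma_\infty)/\pi_r}{\sum_r\eta_r(\sigma_r-\sigma_\infty)/\pi_r},\qquad \pi_r=\prod_{s\ne r}(\sigma_r-\sigma_s).$$
This is a nonconstant function of $\sigma_\infty$, because $(1,1,1)$, $(\gamma_r)$ and $(\eta_r)$ are linearly independent. So it takes the prescribed value at some $\sigma_\infty$, which is general because $w$ is. After rescaling $t$, the velocity at $0$ is the given $(w,q_1,q_2,q_3)$. The velocity at $\infty$ has $q_3/q_2=\sigma_\infty\ne\sigma_0$.

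In type $E_6$ we define $e'(t)$ and $l'(t)$ by the same recipe. We use $\check q'=(0,0,1)$ and the M\"obius function $\sigma'(t)$ with $\sigma'(t_r)=\sigma'(e'_r)$. The velocity at $0$ then has $q_2'\ne0$ and $\hat q'(e_r')\neq0$.

Lemma \ref{lem:curve} now applies, with the above $\delta$, to a vector $v$ lying over our general point. We have $Q(v)\ne0$, because $x^T\hat q'=\sum\tau_r\hat q'(e'_r)e_r$ and the curve of flags does not depend on the $\tau_r$.

\smallskip
(4) \textbf{Conditions (G1) and (G3).} Let $f\in\tR_n$ be nonzero of type $(m,h)$. Applying Lemma \ref{lem:curve} to $fQ^n\in A_{n\lambda}$ gives $2m-h\le nd$. In case of equality it gives $f(v)=c_nf(v')$, with $c_n$ independent of $f$.

Since $Q$ does not involve $z$ or $z'$, the space $\tR_n$ is stable under divided derivatives in these variables. Such a derivative removes $z,z'$ from any given monomial without changing its weight. By (\ref{eq:deg}) we get $\deg_4\le nd$ on $\tR_n$. A product of the forms in (2) attains equality, so (G1) holds.

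Suppose that the residue of $q_3/q_2$ lies in $\kappa$. Then there are $f,f'\in\tR_n$, with $f'$ top, such that $\deg_4(q_2f-q_3f')<nd+2$. Apply a divided derivative so that $f'$ acquires a monomial of weight $nd$ free of $z,z'$, and pass to the components of the type $(m,h)$ of this monomial. Now $2m-h=nd$, and (\ref{eq:deg}) forces $q_2f=q_3f'$. Evaluating at $v$ and $v'$ gives $\sigma_0=\sigma_\infty$, a contradiction. This proves (G3).

\smallskip
(5) \textbf{Condition (G2).} Since $\lambda$ is regular, the quotient of two forms in (2) attached to the same $\omega_j$ is a quotient of top elements of $\tR_1$. The same holds for the coordinates of
$$y=x_1\times(x\check q+wu_1)/(wq_2).$$
It suffices to show that the residues of these quotients determine a general point with $w=1$ up to finitely many choices.

The minors determine $ux^{-1}$ and $x^{-1}u$, hence the $\gamma_r$, $[e_r]$ and $[e'_r]$. Fix representatives $e_r,e'_r$. The form $x\hat q$ determines the numbers $\tau_r\hat q(e_r)$ up to a common factor. Since $x_1=\sum\tau_rl^0(e_r)e_r'$, the identity $y\cdot x_1=0$ becomes
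$$\sum_r n_r/\hat q(e_r)=0$$
with known nonzero $n_r$. This leaves at most two values of $q_3/q_2$, and each determines $X$ up to a scalar $\tau$.

We also know $\check q/q_2$. The vectors $x_1,x\check q,u_1$ are linearly independent, so $y$ determines $\tau^2$ and $\tau^2/q_2$. Finally, (\ref{eq:wx}) determines the remaining coordinates.
\end{proof}

\subsection{The node $2$}

In this subsection $G$ is of type $E_6$ and $i=2$.

\subsubsection{A sextic}\label{subsub:sextic}

Now $L=SL(W)$ with $\dim W=6$, and $\g_{-1}=\bigwedge^3W$. A flag $W_1\subset\dots\subset W_5$ corresponds to the nodes $1,3,4,5,6$. We also write $W_j$ for a Pl\"ucker vector, so that $X_\ell=W_3$. The base flag is given by a basis $e_1,\dots,e_6$, and we set $V=\langle e_1,e_2,e_3\rangle$. We write $\psi=(\psi_{abc})$ for an element of $\g_{-1}$. Then $z'=x_{\theta-\alpha_2}$ is $\psi_{456}$, and $z=x_\theta$ is the only variable of height $2$. A general $\psi$ is a sum $\psi_++\psi_-$ of Pl\"ucker vectors of complementary $3$-spaces $V_\pm$.

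Fix $e\in W\setminus0$. The image of $\psi$ in $\bigwedge^3(W/e)\cong\bigwedge^2(W/e)^*$ is an alternating form on a $5$-space, and its $4\times4$ Pfaffians form a vector in $W/e$. Let $b_e(\psi)\in\bigwedge^2W$ be the wedge of this vector with $e$. A $3$-space not containing $e$ gives a form of rank $2$ whose kernel is that space. This has two consequences.
\begin{enumerate}
\item[(i)] If $e\notin W_3$, then $b_e(\psi+tW_3)=b_e(\psi)+t\,e\wedge y$ for some $y\in W_3$.
\item[(ii)] If $e=e_++e_-$ with $e_\pm\in V_\pm$, then $b_e(w_+\psi_++w_-\psi_-)$ is a nonzero constant times $w_+w_-\,e_+\wedge e_-$.
\end{enumerate}

By (i) and Lemma \ref{lem:sections} we have the following sections. In the fifth row $e,e'\in V$, and $\iota$ is contraction with $e_1^*$.
\begin{equation}\label{eq:table}
\begin{array}{c|c|c}
\text{weight}&\text{section}&\deg_2\text{ of leading form}\\ \hline
\omega_1&W_1\wedge e_1\wedge\psi&3\\
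\omega_2&b_e(\psi)&2\\
\omega_3&W_2\wedge e_1\wedge e_2\wedge\iota\psi&5\\
\omega_4&W_3\wedge e_1\wedge e_2\wedge e_3&6\\
\omega_4&W_3\wedge e'\wedge b_e(\psi)&6\\
\omega_2+\omega_3&W_2\wedge b_{e_1}(\psi)\wedge b_{e_2}(\psi)&8
\end{array}
\end{equation}
In the last row the coefficient of $t^2$ vanishes because $\bigwedge^4W_3=0$. Replacing $W$ by $W^*$ in the first and third rows gives sections of weights $\omega_6$ and $\omega_5$.

The leading form of the last section is the sextic
$$\Delta=\xi_1\wedge\xi_2\wedge b_{e_1}(\psi)\wedge b_{e_2}(\psi)\in A_{\omega_2+\omega_3},$$
where $\xi_j\in W/\langle e_1,e_2\rangle$ is the velocity of $e_j$. It is linear in $x_{\alpha_3}$, which is the $e_3$-coordinate of $\xi_2$.

\begin{lemma}\label{lem:Delta}
The polynomial $\Delta$ is irreducible and involves $x_{\alpha_3}$. Its part of highest weight for $\deg_4$ is divisible by $z'^2$.
\end{lemma}

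\begin{proof}
Put $y_1=\sum_{j\geq4}\psi_{23j}e_j$ and $y_2=\sum_{j\geq4}\psi_{13j}e_j$. Each $b_{e_j}$ is linear in $z'$, with coefficient $\pm e_j\wedge y_j$. So $\Delta$ has degree $2$ in $z'$, and its leading coefficient is
$$\pm\det(\xi_{23}\bar\xi_1-\xi_{13}\bar\xi_2,\ y_1,\ y_2).$$
Here $\xi_j=\xi_{j3}e_3+\bar\xi_j$ with $\bar\xi_j\in\langle e_4,e_5,e_6\rangle$. This coefficient is irreducible and involves $\xi_{23}=x_{\alpha_3}$. Since $\Delta$ is a homogeneous weight vector free of $z$, the last assertion follows from (\ref{eq:deg}) for the node $4$.

If $\Delta$ were reducible, some nonconstant factor would have constant leading coefficient in $z'$. Being a homogeneous weight vector, that factor would be a power of $z'=\psi_{456}$. But $\Delta$ is invariant under $SL(\langle e_3,\dots,e_6\rangle)$, so $\psi_{345}$ would also divide $\Delta$. The leading coefficient above shows that it does not.
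\end{proof}

\subsubsection{The second gluing}

Let $I=\{1,2,3,4,6\}$, so that $S_I$ omits only $x_{\alpha_5}$. For $f\in S_I$ with components $f_j$ of weight $j$ for $\deg_2$, set
$$\nu_\Delta(f)=\max_j\,(j-\ord_\Delta f_j).$$
This is a degree function, obtained from a Gauss extension of $\ord_\Delta$ through the map $f\mapsto\sum f_js^j$. Let $Q$ be the $\lambda_5$-th power of the leading form of the section of weight $\omega_5$ in \S\ref{subsub:sextic}.

\begin{proposition}\label{pr:second}
The triple $(I,Q,\nu_\Delta)$ is a gluing.
\end{proposition}

\begin{proof}
Set
$$\delta(\lambda)=3\lambda_1+2\lambda_2+5\lambda_3+6\lambda_4+5\lambda_5+3\lambda_6,\qquad d=\delta(\mu).$$
In every row of (\ref{eq:table}), $\nu_\Delta$ of the leading form equals $\delta$ of the weight. In particular $\nu_\Delta(\Delta)=7$.

\smallskip
(1) \textbf{The curves.} Fix general values of all coordinates other than $x_{\alpha_3}$ and $x_{\alpha_5}$. Identify $W=k^2\otimes V=V\oplus V$ so that the base $3$-space is $V\oplus0$ and $V_\pm=\zeta_\pm\otimes V$ for lines $\zeta_\pm\subset k^2$. Let $(0,\epsilon)$, with $\epsilon\in V^*$, be the equation of the base hyperplane. The given velocities of $W_3$, of $W_1$ and of the equation of $W_5$ are
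$$u\in\operatorname{End}V,\qquad (a,\,ue_1),\qquad(-\epsilon u,\,b),$$
with $a\in V/e_1$ and $b\in V^*/\epsilon$. Changing the second summand of $k^2$ replaces $a$ and $b$ by $a-\vartheta ue_1$ and $b-\vartheta\epsilon u$, for any $\vartheta\in k$.

We choose $\vartheta$ and a scalar $c$ so that, with $A=u-c$,
\begin{equation}\label{eq:ab}
a-\vartheta ue_1\equiv\alpha A^{-1}e_1 \pmod{e_1},\qquad b-\vartheta\epsilon u\equiv\beta\,\epsilon A^{-1}\pmod\epsilon
\end{equation}
for some scalars $\alpha,\beta$. To see that this is possible, write $a\equiv a_1ue_1+a_2u^2e_1$. The first condition says that $A(a-\vartheta ue_1)\in\langle e_1,ue_1\rangle$, that is,
$$\vartheta=a_1+a_2(\operatorname{tr}u-c).$$
The second condition has the same form, with coefficients given by $b$. These are two general lines in the $(c,\vartheta)$-plane, so they meet in a general point. Moreover $\alpha\beta\neq0$. From now on we use the decomposition $V\oplus V$ given by this $\vartheta$.

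Let $j_t(y)=(y,tAy)$. Let $o$ span $\Pi\cap A^{-1}\Pi$, where $\Pi=\langle e_1,e_2\rangle$. Set
$$W_1=j_t(e_1+t\alpha A^{-1}e_1),\qquad W_2=W_1\wedge j_t(o),\qquad W_3=j_t(V).$$
Define $W_5^\perp\subset W_4^\perp$ by the transposed formulas inside $W_3^\perp=\{(-tyA,y):y\in V^*\}$, starting from $y=\epsilon+t\beta\epsilon A^{-1}$. These five curves have degrees $2,3,3,3,2$.

There is a unique matrix $M=\left(\begin{smallmatrix}*&*\\c&0\end{smallmatrix}\right)$ with eigenlines $\zeta_\pm$. It is invertible and not scalar. Let $\ell(t)$ be the image of the flag above under $(1+tM)\otimes1$. It has the following properties.
\begin{itemize}
\item Its degrees are $3,5,6,5,3$. For $W_4$ and $W_5$ we let $1+tM$ act on equations through its adjugate.
\item $\ell(0)=\ell(\infty)=\ell^0$. At $\infty$ we use that $M$ maps the second axis to the first and that $\langle e_1,Ao\rangle=\Pi$.
\item The velocities of $W_1,W_3,W_5$ at $0$ are the given ones, by (\ref{eq:ab}) and $A+c=u$.
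\item At two values $t_\pm$ the matrix $1+tM$ has rank one and image $\zeta_\pm$. It is injective on $j_t(V)$, since the second component of the image of $j_t(y)$ is $tuy$. So the $3$-space of $\ell(t_\pm)$ is $V_\pm$.
\end{itemize}

Thus Lemma \ref{lem:curve} applies with the above $\delta$, and
$$v_1=\psi_++\psi_-,\qquad v_1'=-t_+\psi_+-t_-\psi_-.$$
For $\Delta$ we have $2m-h=8>7$, so $\Delta(v)=\Delta(v')=0$. By Lemma \ref{lem:Delta}, $v$ lies over a general point of the hypersurface $\{\Delta=0\}\subset\Spec S_I$. Symmetrically, after forgetting $x_{\alpha_3}$, the vector $v$ is a general point of the irreducible sextic dual to $\Delta$. Since $Q$ is a power of a cubic free of $x_{\alpha_3}$, we get $Q(v)\ne0$.

\smallskip
(2) \textbf{Moving $W_2$.} The Pl\"ucker vector
$$W_2'(t)=(1+tM)j_t(e_1)\wedge(1+tM)j_t(A^{-1}e_1)$$
has degree $4$. It defines a plane between the line and the $3$-space of $\ell(t)$, and this plane differs from $\Pi$ at both $0$ and $\infty$. In (\ref{eq:Phi}) add $\sigma W_2'(t)$ to the Pl\"ucker vector of the plane of $\ell(t)$. Condition (c) in the proof of Lemma \ref{lem:curve} is unaffected, since $U_{-\alpha_2}$ commutes with $U_{\pm\alpha_3}$.

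For $P\in A_{n\lambda}$ of type $(m,h)$ we obtain in this way a polynomial $\Phi(t,\sigma)$. It has order at least $m$ in $(t,\sigma)$, and $t^{-\delta(n\lambda)-h}\Phi$ has order at least $m$ in $(1/t,\sigma/t)$. So each of its monomials $t^a\sigma^j$ satisfies
$$m-j\le a\le\delta(n\lambda)+h-m.$$
Put $j_0=2m-h-\delta(n\lambda)$. Then $j\geq j_0$, and the only possible monomial with $j=j_0$ occurs in the terms of order $m$ at both ends. Writing $\partial^{(j)}$ for the divided derivatives in $x_{\alpha_3}$, we conclude that
\begin{equation}\label{eq:der}
\partial^{(j)}P(v)=0\ \text{ for }j<j_0,\qquad \partial^{(j_0)}P(v)=c\,\partial^{(j_0)}P(v')\ \text{ if }j_0\geq0.
\end{equation}
The constant depends only on $n$, $j_0$ and the curve.

\smallskip
(3) \textbf{Conditions (G1) and (G3).} Let $f\in\tR_n$ be nonzero of a single type, and write $f=\Delta^jf_1$ with $\Delta\nmid f_1$. Apply (\ref{eq:der}) to $P=fQ^n$, for which $j_0=\deg_2f-nd$. We get $j\geq j_0$, that is, $\nu_\Delta(f)\le nd$. Together with (\ref{eq:table}) this proves (G1). If $f$ is top we also get $f_1(v)=c'f_1(v')$, where $c'$ depends only on $n$, $j$ and the curve.

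Suppose that the residue of $\psi_{123}/\psi_{456}$ lies in $\kappa$. Then there are $f,f'\in\tR_n$, with $f'$ top, such that $\nu_\Delta(\psi_{456}f-\psi_{123}f')<nd+1$. Passing to components, we may assume that $f$ and $f'$ are top and of the same type. They then have the same order along $\Delta$, and
$$\psi_{456}f_1\equiv\psi_{123}f_1'\pmod\Delta.$$
Evaluating at $v$ and $v'$ shows that $(\psi_{123},\psi_{456})$ takes proportional values on $v_1$ and $v_1'$. But these two functions are coordinates on the general plane $\langle\psi_+,\psi_-\rangle$, and $t_+\neq t_-$. This contradiction proves (G3).

\smallskip
(4) \textbf{Condition (G2).} Divide $\Delta$ by the product of leading forms of weights $\omega_2$ and $\omega_3$ from (\ref{eq:table}). The residue of this quotient lies in $\kappa$. It has $\deg_2=1$, so it is transcendental over the field of functions of weight $0$ on $\{\Delta=0\}$. It therefore suffices to show that the quotients of our other forms determine a general point of $\{\Delta=0\}$, up to the scaling defined by $\deg_2$ and finitely many choices.

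By (ii), $b_e(\psi)=0$ exactly when $e\in V_+\cup V_-$. So the forms of weight $\omega_2$ determine $V_\pm$. Fix Pl\"ucker vectors of these spaces, write $\psi=w_+\psi_++w_-\psi_-$, and use the scaling to arrange $w_+w_-=1$. Put $r=w_+/w_-$. We now use the decomposition $W=V_+\oplus V_-\cong V\oplus V$ in which the base $3$-space is the diagonal. Let $u$ be the velocity of $W_3$ and $(a+ue_1,a)$ that of $W_1$.

Up to known constants, the forms of weight $\omega_4$ give
$$\det(ue,ue',e)/\det u=\det(e,e',u^{-1}e).$$
They determine $u^{-1}$ modulo scalar matrices. Thus $u^{-1}=Z-s$, with $Z$ known and $s\in k$ unknown.

The forms of weight $\omega_1$ determine the pair $(a_+,a_-)=(a+ue_1,\,ra)\in(V/e_1)^2$ up to a common factor. In $V/e_1$ the vector $ue_1$ is proportional to $ra_+-a_-$. It is also proportional to $\operatorname{adj}(Z)e_1+sZe_1$. This expresses $r$ as a known M\"obius function of $s$. The function vanishes where $\operatorname{adj}(Z)e_1+sZe_1$ is proportional to $a$, so it changes when $a$ alone is varied.

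The forms of weight $\omega_6$ express $r$ as a second M\"obius function of $s$, and this one does not depend on $a$. At a general point the two functions are therefore distinct, and there are finitely many possibilities for $(r,s)$. Each of them determines $\psi$ up to sign, as well as $u$ and the velocities of $W_1$ and $W_5$. The equation $\Delta=0$ then determines $x_{\alpha_3}$.

It remains to find $z$. Let $s_3\in H_{\omega_3}$ be the section in (\ref{eq:table}), with cubic leading form $f_3$. It is killed by $F_\theta$ and has weight $-1$ for $\theta^\vee$, so $F_\theta E_\theta s_3=s_3$. Since $[E_\theta,\g]\subseteq\mathfrak b$, the operator $E_\theta$ raises the order of vanishing at the identity. Hence $E_\theta s_3$ has a leading form of type $(4,3)$, equal to $\pm zf_3$ plus terms free of $z$. This form has $\deg_2=5$, and its quotient by $f_3$ determines $z$.
\end{proof}

\section{Geometry}\label{sec:geom}

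\subsection{Normality}

Combining Lemma \ref{lem:levi}, Lemma \ref{lem:glue} and Proposition \ref{pr:first} gives our first main result.

\begin{theorem}\label{th:normal}
Assume that $G$ has a simple factor of type $F_4$, $E_6$, $E_7$ or $E_8$, and let $k$ have any characteristic. Then for every regular dominant $\lambda$, the variety $\Fa$ and the ring $R^a_\lambda$ are not normal.
\end{theorem}

\subsection{Frobenius splitting}

\begin{theorem}\label{th:split}
Assume that $G$ has a simple factor of type $E_6$, $E_7$ or $E_8$, and let $k$ have characteristic $p>0$. Then for every regular dominant $\lambda$, the variety $\Fa$ and the ring $R^a_\lambda$ are not Frobenius split.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:levi} we may assume that $G$ is of type $E_6$. Suppose that $\phi$ is a splitting of $Y$, and let $J\subset I$ be as in \S\ref{sec:two}.

We first check that $\phi$ preserves $S_J$. Let $x_\beta\notin S_J$, so that $\beta$ is $\alpha_5$, $\alpha_6$ or their sum. By \S\ref{sub:forms}, the element $g=x_\beta^{\langle\lambda,\beta^\vee\rangle}$ lies in $A_{\lambda_5\omega_5+\lambda_6\omega_6}\subseteq R_1$. The chart $R_{(g)}$ contains $S_J$, and all its elements have degree at most $0$ in $x_\beta$. Hence $\phi(S_J)\subseteq S\cap R_{(g)}$ does not involve $x_\beta$. The same argument shows that $\phi$ preserves $S_I$.

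By Lemma \ref{lem:glue} and Propositions \ref{pr:first} and \ref{pr:second}, every $f\in S_J$ satisfies
\begin{equation}\label{eq:both}
p\deg_4(\phi f)\le\deg_4f\qquad\text{and}\qquad p\,\nu_\Delta(\phi f)\le\nu_\Delta(f).
\end{equation}
On $S_J$ write $\phi=\Tr(P\,\cdot)$, and let $\mathbf x$ be the product of the variables of $S_J$. Replace $P$ by its component having the degree and $T$-weight of $\mathbf x^{p-1}$. This replaces the image of each homogeneous weight vector by one of its components. So (\ref{eq:both}) still holds, and $P$ still contains $\mathbf x^{p-1}$.

Let $f$ be a homogeneous weight vector with $\phi f\ne0$. We now have $p\deg_2(\phi f)=\deg_2f$, so the second inequality gives $p\ord_\Delta(\phi f)\geq\ord_\Delta f$. Thus $\phi$ preserves the ideal $(\Delta)\subset S_J$, and $\Delta^{p-1}$ divides $P$. By Lemma \ref{lem:Delta}, the part of $P$ of highest weight for $\deg_4$ is divisible by $z'^{\,2(p-1)}$.

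On the other hand, let $x^a$ be any monomial of $P$ and set $f=\mathbf x^{p-1}(x^a)^{p-1}$. Then $\phi f$ contains the monomial $x^a$, and the first inequality gives $\deg_4x^a\le\deg_4\mathbf x^{p-1}$. So $\mathbf x^{p-1}$ occurs in the part of $P$ of highest weight. It is not divisible by $z'^{\,2(p-1)}$, which is a contradiction.
\end{proof}

\subsection{Consequences for $G/B$ and for PBW-graded modules}\label{sub:conseq}

A splitting $\phi$ is \textbf{maximally compatible} with a subvariety with ideal sheaf $\mathcal I$ if $\phi(\mathcal I^{pm+1})\subseteq\mathcal I^{m+1}$ for all $m\geq 0$ \cite{LT}. Write $f_\beta^{(n)}$ for the divided powers acting on $V^a(\lambda)$.

\begin{corollary}
Let $\operatorname{char}k=p>0$ and assume that $G$ has a factor of type $E$.
\begin{enumerate}
\item No splitting of $G/B$ is maximally compatible with a point.
\item The element $\prod_{\beta>0}f_\beta^{(p-1)}$ kills the highest weight vector of $V^a(2(p-1)\rho)$, where $\rho=\sum\omega_i$.
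\item No splitting of $G/B\times G/B$ is maximally compatible with the diagonal. Thus the conjecture of \cite{LMP} fails for $G$.
\end{enumerate}
\end{corollary}

\begin{proof}
By \cite[Theorem 4.4]{H1}, a splitting as in (1) would split every $R^a_\lambda$, contrary to Theorem \ref{th:split}. Statements (1) and (2) are equivalent by \cite[Proposition 4.5]{H1}. By \cite[Theorem 3.4]{H2}, a splitting as in (3) would give one as in (1).
\end{proof}

Together with the results of \cite{LMP} and \cite{H1} in types $A_n$ and $D_n$, this settles the simply laced case. For simply laced $G$ and regular $\lambda$, the following are equivalent: $R^a_\lambda$ is Frobenius split; $G/B$ has a splitting maximally compatible with a point; $G$ has no factor of type $E$.

Finally, let $\operatorname{char}k=0$. Let $I(\lambda)\subseteq\operatorname{Sym}(\g/\mathfrak b)$ be the smallest $B$-stable ideal containing all $f_\beta^{\langle\lambda,\beta^\vee\rangle+1}$. There is a surjection $\operatorname{Sym}(\g/\mathfrak b)/I(\lambda)\to V^a(\lambda)$. Feigin, Fourier and Littelmann proved that it is an isomorphism in types $A_n$ and $C_n$ (\cite{FFLA}, \cite{FFLC}).

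\begin{corollary}
In types $F_4$, $E_6$, $E_7$ and $E_8$, every regular dominant weight has infinitely many multiples for which this surjection is not injective.
\end{corollary}

\begin{proof}
The dual of $\operatorname{Sym}(\g/\mathfrak b)/I(\lambda)$ is the space $\hat A_\lambda\subseteq S$ of polynomials that have degree at most $\langle\lambda,\beta^\vee\rangle$ in the direction $bf_\beta$, for all $b\in B$ and all $\beta>0$. The degree in a fixed direction is a degree function, so $\bigoplus_n\hat A_{n\lambda}$ is normal. By Theorem \ref{th:normal} it differs from $\bigoplus_nA_{n\lambda}$. Now apply this to each multiple of $\lambda$.
\end{proof}

\end{document}
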